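# Suppression and blocking of spontaneous emission in an interacting Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bose-Einstein condensate is expected to speed up the decay of an excited atom by bosonic stimulation. We show that the interaction of the excited atom with the condensate contributes at the same order and can reverse the effect. The enhancement factor $u^2$ becomes $(u-\lambda v)^2$, where $u,v$ are Bogoliubov amplitudes and $\lambda$ is the ratio of the excited-ground to the ground-ground scattering length. For $\lambda=u/v$ the leading-order emission vanishes in all directions. For a finite excited fraction $f$ we prove the corresponding formula from the many-body Hamiltonian, at weak coupling in the thermodynamic limit, and find that its sharp lower bound is $f$.

---

The lifetime of an excited atom depends on the states open to its decay products. A cavity acts on the states of the photon, and a degenerate gas on those of the recoiling atom. Pauli blocking [1] and bosonic stimulation [2] have both been observed in light scattering. Recent experiments show that interactions change the scattering rate even when they hardly change the momentum distribution [3].

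For spontaneous emission, the reference result is due to Görlitz, Chikkatur and Ketterle [4] (see also [5]). They found that an excited atom at rest in a condensate decays faster by the factor $1+N(k_L)=u_{k_L}^2$, where $N(k_L)$ is the occupation at the photon wavevector. Light scattering from the same condensate is suppressed [6]. Later work included trapping and temperature [7], and the Bogoliubov form of $N(k)$ has now been proved for dilute hard spheres [8]. The factor $1+N(k_L)$, however, presupposes that the excited atom is uncorrelated with the gas.

In this note we remove that assumption. We first obtain the decay rate of one interacting excited atom in Bogoliubov theory, the approximation used in [4]. We then treat an arbitrary excited fraction and prove the result without that approximation. The emission can be enhanced, suppressed or blocked, and the results of [4] and [6] are two special cases.

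We set $\hbar=1$ and consider a homogeneous gas of density $n$ in a periodic cube of volume $V$. Let $\hat a_p$ and $\hat c_p$ annihilate ground-state ($g$) and excited ($e$) atoms. Emission of a photon with wavevector $k$ is described by $\hat D_k=\sum_p\hat a^\dagger_{p-k}\hat c_p$. To first order in the free decay rate $\Gamma$, the rate per excited atom is $\Gamma$ times the average of

$$F(k)=\langle \hat D_k^\dagger \hat D_k\rangle/N_e \tag{1}$$

over the dipole pattern at $|k|=k_L$. Let $\Psi$ be a real wavefunction, and let $P_{ij}$ exchange the positions of an excited atom $i$ and a ground-state atom $j$. The operator $\hat D_k^\dagger\hat D_k$ either returns the excitation to the same atom or passes it to another. Hence

$$\begin{aligned}F(k)&=1+\frac1{N_e}\sum_{i\in e,\,j\in g}\int\cos[k\cdot(x_i-x_j)]\,\Psi\,P_{ij}\Psi\\&=1+\frac1{N_e}\sum_{i\in e,\,j\in g}\int\cos[k\cdot(x_i-x_j)]\Big[\Psi^2-\tfrac12(P_{ij}\Psi-\Psi)^2\Big].\end{aligned}\tag{2}$$

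Consider first one excited atom in a condensate of $N$ atoms with scattering length $a$ and chemical potential $\mu=4\pi an/m=k_s^2/m$. We write $\epsilon_k=k^2/2m$, $\omega_k=\sqrt{\epsilon_k(\epsilon_k+2\mu)}$ and $\hat a_k=u_k\hat b_k-v_k\hat b^\dagger_{-k}$. The amplitudes obey $(u_k\mp v_k)^2=S(k)^{\pm1}$, where $S(k)=\epsilon_k/\omega_k$ is the structure factor. It follows that

$$\mu(u_k-v_k)=(\omega_k+\epsilon_k)v_k=(\omega_k-\epsilon_k)u_k. \tag{3}$$

If the $e$-$g$ scattering length is $\lambda a$, the excited atom couples to the quasiparticles through [9]

$$\hat H_{eg}=\frac{\lambda\mu}{\sqrt N}\sum_{p,\,q\ne0}(u_q-v_q)(\hat b^\dagger_{-q}+\hat b_q)\,\hat c^\dagger_{p+q}\hat c_p .$$

By Eq. (3), first-order perturbation theory gives the stationary state of an atom at rest as

$$|i\rangle=\Big[\hat c_0^\dagger+\frac{\lambda}{\sqrt N}\sum_{q\neq0}\hat c_q^\dagger\,(u_q\hat b_q-v_q\hat b^\dagger_{-q})\Big]|{\rm gas}\rangle. \tag{4}$$

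The weight of the admixture is small, of order $\lambda^2\sqrt{na^3}$. But its component $q=k$ decays into the condensate mode, and this amplitude is multiplied by $\sqrt N$. Thus

$$\hat D_k|i\rangle=\big[(u_k-\lambda v_k)\,\hat b^\dagger_{-k}-(v_k-\lambda u_k)\,\hat b_k\big]|{\rm gas}\rangle .$$

The omitted terms involve more quasiparticles or loop corrections, and at fixed $\lambda$ they are of higher order in $\sqrt{na^3}$. At zero temperature we obtain

$$\boxed{F(k_L)=(u_{k_L}-\lambda v_{k_L})^2 .} \tag{5}$$

For $\lambda=0$ this is the result of [4], and for $\lambda=1$ it is the structure factor that governs light scattering [6]. The latter case provides an exact check. For state-independent interactions the lowest state is symmetric in all positions [10], so $P_{ij}\Psi=\Psi$, and Eq. (2) gives $F=S$ at any interaction strength.

For $k_L\gg k_s$, Eq. (5) gives $F\approx1-2\lambda k_s^2/k_L^2$. This correction is linear in the density, whereas the enhancement $k_s^4/k_L^4$ of [4] is quadratic. At low density the sign of the effect is therefore set by the sign of $\lambda$. For $\lambda>1$, the rate vanishes when $\lambda=u_{k_L}/v_{k_L}$, that is, when

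$$k_L=k_s\,\frac{\lambda-1}{\sqrt\lambda}. \tag{6}$$

This condition involves only $|k|$, so it holds for all directions and polarizations together.

The zero is an interference effect. The same final phonon is reached by recoil of the atom at rest, with amplitude $u$, and by decay of the virtually moving atom into the condensate, with amplitude $-\lambda v$. A thermal occupation $\bar n$ of the mode opens a second channel and gives

$$F=(u-\lambda v)^2(1+\bar n)+(v-\lambda u)^2\,\bar n .$$

The preparation also matters. The amplitude $\alpha$ of $\hat c_k^\dagger\hat b^\dagger_{-k}$ obeys $i\dot\alpha=\Omega_k(\alpha+\lambda v_k/\sqrt N)$, with $\Omega_k=\omega_k+\epsilon_k$. A bare atom inserted suddenly at zero temperature therefore has

$$F(t)=|u_k-\lambda v_k(1-e^{-i\Omega_kt})|^2 .$$

The value $u_k^2$ is the rate at the moment of insertion. Equation (5) applies to preparation that is slow compared with $1/\Omega_k$.

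We now turn to a finite excited fraction $0<f<1$, for which a proof is possible. We set $2m=1$, $f_e=f$, $f_g=1-f$ and $n_\sigma=f_\sigma n$. The pair potentials are $w_{\sigma\tau}(x)/n$, with $w$ fixed, real and even. We assume that the symmetric $2\times2$ matrix $\hat w(k)$ of their Fourier transforms is smooth, positive definite for every $k$, and $O(|k|^{-4})$ at infinity. An example is three repulsive Gaussians of equal range with $w_{eg}^2<w_{gg}w_{ee}$, which is the miscibility condition. The limit $n\to\infty$ is the weak-coupling limit at fixed healing length, with $na^3\propto n^{-2}$.

Functions $h(k)$ will act on fields as Fourier multipliers, with periodized kernel $\check h(x)$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to fields on the cube, and $\int_k=\int d^3k/(2\pi)^3$. Up to a constant and chemical potential terms, the full Hamiltonian is

$$K=-\sum_i\nabla_i^2+\tfrac12(\xi,W\xi),\qquad \xi_\sigma=\frac{\rho_\sigma-n_\sigma}{\sqrt{n_\sigma}},\qquad W_{\sigma\tau}=\sqrt{f_\sigma f_\tau}\,\hat w_{\sigma\tau}, \tag{7}$$

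where $\rho_\sigma(x)=\sum_{i\in\sigma}\delta(x-x_i)$. Let $\Psi$ be a ground state of $K$, minimized also over the atom numbers. We choose it real and with definite $N_g,N_e$. Let $\mathbf g,\mathbf e$ be the unit vectors of the two species, put $r=\sqrt{f_g/f_e}$, and define

$$\mathsf S=(1+2W/k^2)^{-1/2},\qquad \mathsf u=\tfrac12(\mathsf S^{-1/2}+\mathsf S^{1/2}),\qquad \mathsf v=\tfrac12(\mathsf S^{-1/2}-\mathsf S^{1/2}).$$

We will prove that, for every smooth $\varphi(k)$ with compact support in $k\neq0$,

$$\boxed{\frac1V\sum_k\varphi(k)F(k)\to\int_k\varphi(k)F_\infty(k),\qquad F_\infty=|\mathsf u\,\mathbf g-r\,\mathsf v\,\mathbf e|^2 .} \tag{8}$$

Here $n$ and $V$ tend to infinity in any manner. In particular, the thermodynamic limit may be taken first. The weight $\varphi$ may be the dipole pattern on an arbitrarily thin shell around $k_L$. Equations (5) and (8) are our main results.

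Equation (8) reduces to Eq. (5) as $f\to0$. In that limit $W\to{\rm diag}(\hat w_{gg},0)$, so $\mathsf u\mathbf g\to u\mathbf g$, and $rW\mathbf e\to\hat w_{eg}\mathbf g$. Since $\mathsf vW^{-1}$ extends continuously to all $W\ge0$, we get $r\mathsf v\mathbf e\to\lambda v\mathbf g$ with $\lambda=\hat w_{eg}(k)/\hat w_{gg}(k)$. For short-range potentials this is the ratio of scattering lengths. The $e$-$e$ interaction drops out, and any value of $\lambda$ is allowed if $w_{ee}$ is large enough.

At finite $f$ the blocking cannot be complete. Put $U_*=(\mathsf S^{-1}-1)/2$ and $\mathbf d=r\mathbf e-\mathbf g$, so that $F_\infty=|\mathsf S^{1/2}(\mathbf g-U_*\mathbf d)|^2$. With $t=\mathbf d\cdot U_*\mathbf d>0$, we have $\mathbf d\cdot(\mathbf g-U_*\mathbf d)=-(1+t)$ and $\mathbf d\cdot\mathsf S^{-1}\mathbf d=1/f+2t$. The Cauchy-Schwarz inequality gives

$$F_\infty\ge\frac{(1+t)^2}{1/f+2t}>f . \tag{9}$$

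The constant $f$ cannot be raised. As the three potentials become equal, $U_*\mathbf d\to0$ and $F_\infty\to f+(1-f)S(k)$, which tends to $f$ at small $k$.

The proof of Eq. (8) takes five steps and does not assume condensation. The first three give the energy, with explicit remainders, and the density correlations. The last two use the remainders to determine how $\Psi$ changes under exchange. Energy asymptotics of this kind are known in other weak-coupling regimes [11]. Our comparison function is a truncated form of the classical collective-variable wavefunction [12].

The first step is an upper bound on the energy. Note that $k^2(U_*+U_*^2)=W/2$, and define $E(W)=\int_kk^2\,{\rm tr}\,U_*$. Let $0\le\chi(k)\le1$ be a smooth even cutoff with compact support in $0<|k|<k_0$, where $k_0\ge1$, and put $U=\chi U_*$. The limit $\chi\to1$ means that $\chi=1$ on shells which exhaust $k\neq0$. Constants $C$ may depend on $w$, $f$ and $\varphi$. Constants $C_\chi$ may also depend on $\chi$, and $C_R$ on both $\chi$ and a length $R\ge1$ introduced below. None depends on $n$ or $V$.

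Write the two-component field operator as $\sqrt{n_\sigma}+\hat\alpha_\sigma(x)$. As a trial state take the Gaussian state annihilated by all $\hat\alpha_k+U(k)(\hat\alpha_k+\hat\alpha^\dagger_{-k})$. Since $\xi_\sigma=\hat\alpha_\sigma+\hat\alpha_\sigma^\dagger+n_\sigma^{-1/2}\hat\alpha_\sigma^\dagger\hat\alpha_\sigma$, Wick's theorem gives the energy

$$\sum_k{\rm tr}\big[(k^2U^2+W/2)(1+2U)^{-1}\big]+O(C_\chi V/n).$$

The summand is at most ${\rm tr}\,W$, and equals $k^2{\rm tr}\,U_*$ where $\chi=1$. By dominated convergence, the ground state satisfies

$$\limsup\,\langle K\rangle/V\le E(W). \tag{10}$$

The $k=0$ term of $K$ then shows that $N_\sigma/(n_\sigma V)\to1$.

The second step is a lower bound, valid for any real state with definite atom numbers and $\langle K\rangle\le CV$. Let $0\le\eta(k)\le1$ be smooth, even, compactly supported, and equal to $1$ for $|k|\le3k_0$. Put $X=\eta\xi$. Since $W$ is bounded below on bounded sets, $\langle\|X\|^2\rangle\le C_\chi V$. The same bound holds for any other bounded, compactly supported multiplier applied to $\xi$.

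We also need a local density. Convolve $(1+|x|^2)^{-3}$ with a fixed even, nonnegative, nonzero Schwartz function whose Fourier transform is supported in $|k|\le1$. The result is comparable to $(1+|x|^2)^{-3}$. Its periodization $\check p$ satisfies $|\nabla\check p|\le C\check p$, and its transform satisfies $0\le p(0)-p(k)\le Ck^2$. Define

$$\nu(x)=\frac1n\sum_l\check p(x-x_l)=p(0)+n^{-1/2}\sum_\sigma\sqrt{f_\sigma}\,(pX_\sigma)(x), \tag{11}$$

where $l$ runs over all atoms. Then $\langle\|\nu\|^2\rangle\le C_\chi V$.

To remove large fluctuations we set, with periodic distances,

$$Q(x)=R^{-4}\!\int e^{-|x-z|/R}|X(z)|^2dz,\qquad\theta=\frac1{1+Q},$$

$$X_1=\theta X,\qquad X_2=(1-\theta)X,\qquad Y=UX_1 .$$

Let $\partial_i$ denote the gradient in $x_i$ at a fixed field point. We have $\int Q\le8\pi\|X\|^2/R$ and $|\nabla Q|\le Q/R$. By Cauchy-Schwarz, $|\partial_iQ|\le C_\chi R^{-2}\sqrt{Q/n}$. With $\beta=\sqrt{\theta(1-\theta)}$ these give

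$$\Big\langle\int(1-\theta)\Big\rangle\le\frac{C_\chi V}R,\qquad|\nabla\theta|,\,|\nabla\beta|\le\frac1R,\qquad|\partial_i\theta|\le\frac{C_\chi\theta}{R^2\sqrt n}. \tag{12}$$

On any unit ball, the integral of $|X|^2$ is at most $C_RQ(x)$ for every $x$ in the ball. The integral of $|X_1|^2$ over the ball is therefore at most $C_R$. Since $\check U$ is smooth and decays rapidly, every configuration satisfies

$$|pX_1|+|Y|+|\nabla Y|\le C_R,\qquad|\partial_iY|+|\partial_i\nabla Y|\le C_Rn^{-1/2}. \tag{13}$$

For an atom $i$ of species $\sigma$, define $A_i=n_\sigma^{-1/2}\nabla Y_\sigma(x_i)$. Integration by parts gives

$$I\equiv\sum_i\int|(\nabla_i+A_i)\Psi|^2=\Big\langle\sum_i\big(-\nabla_i^2+|A_i|^2-\nabla_i\cdot A_i\big)\Big\rangle. \tag{14}$$

The function $|\nabla Y_\sigma|^2$ contains only wavevectors below $2k_0$, so

$$\sum_i|A_i|^2=(X_1,k^2U^2X_1)+\sum_\sigma n_\sigma^{-1/2}\int X_\sigma|\nabla Y_\sigma|^2 .$$

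The last term has expectation $O(C_RV/\sqrt n)$.

The divergence $\sum_i\nabla_i\cdot A_i$ has three parts. Differentiating the argument of $\nabla Y_\sigma$ gives $(\xi,\nabla^2Y)=-(X,k^2UX_1)$. Differentiating $X$ gives

$$\sum_\sigma\int\theta\,\big(J_\sigma*\rho_\sigma\big)/n_\sigma,\qquad J_\sigma=\nabla\check U_{\sigma\sigma}\cdot\nabla\check\eta .$$

The kernel $J_\sigma$ has a bounded, compactly supported transform and integral $V^{-1}\sum_kk^2U_{\sigma\sigma}$. Inserting $\rho_\sigma=n_\sigma+\sqrt{n_\sigma}\,\xi_\sigma$ and using Eq. (12), this part has expectation

$$\sum_kk^2{\rm tr}\,U+O(C_\chi V/R)+O(C_\chi V/\sqrt n).$$

Differentiating $\theta$ gives a term bounded by $C_\chi R^{-2}\int\nu|X|$, because $|\nabla\check U|\le C_\chi\check p$. Its expectation is $O(C_\chi V/R^2)$.

We now add the interaction. With $M=\eta W/2$ we have $\frac12(\xi,W\xi)\ge(X,MX)$ and $M\ge k^2(U+U^2)$. The quadratic terms combine as

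$$\begin{aligned}&(X,MX)-(X,k^2UX_1)-(X_1,k^2U^2X_1)\\&\quad=(X_1,[M-k^2U-k^2U^2]X_1)+(X_2,hX_1)+(X_2,MX_2),\end{aligned}$$

where $h=2M-k^2U\ge0$. The first term on the right is nonnegative. By Eq. (12),

$$|(1-\theta(x))\theta(y)-\beta(x)\beta(y)|\le2|x-y|/R .$$

The second term therefore differs from $(\beta X,h\beta X)\ge0$ by at most $C_\chi\|X\|^2/R$. Altogether,

$$I+\langle(X_2,MX_2)\rangle\le\langle K\rangle-\sum_kk^2{\rm tr}\,U+\frac{C_\chi V}R+\frac{C_RV}{\sqrt n}. \tag{15}$$

We call a quantity *negligible* if it tends to zero when first $n,V\to\infty$, then $R\to\infty$, and finally $\chi\to1$, with upper limits understood. Equation (15) implies $\liminf\langle K\rangle/V\ge E(W)$. For the ground state, Eqs. (10) and (15) show that $I/V$ and $\langle(X_2,MX_2)\rangle/V$ are negligible. So is $\langle\|hX_2\|^2\rangle/V$ for any fixed bounded multiplier $h$ of compact support.

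The third step is the usual variational argument for correlations. Let $B(k)$ be a smooth, even, real symmetric matrix with compact support in $k\ne0$. For small $|s|$ the lower bound also holds with $W+sB$ in place of $W$. Apply it to our ground state $\Psi$ and subtract Eq. (10). This gives

$$\liminf\frac s{2V}\langle(\xi,B\xi)\rangle\ge E(W+sB)-E(W).$$

The right side has derivative $\frac12\int_k{\rm tr}(B\mathsf S)$ at $s=0$. Taking both signs of $s$, we obtain

$$\frac1V\langle(\xi,B\xi)\rangle\to\int_k{\rm tr}(B\mathsf S). \tag{16}$$

The fourth step treats the exchange. Let $\kappa$ be the periodization of $(1+|x|^2)^{-4}$. For a family of functions $G_{ij}$, with $i\in e$ and $j\in g$, define the norm

$$|||G|||^2=\frac1{nV}\sum_{ij}\int\kappa(x_i-x_j)\,G_{ij}^2 .$$

Put $Z=Y_e/\sqrt{n_e}-Y_g/\sqrt{n_g}=\mathbf d\cdot Y/\sqrt{n_g}$. We claim that

$$|||\,P_{ij}\Psi-\Psi-[Z(x_i)-Z(x_j)]\Psi\,|||\quad\text{is negligible.} \tag{17}$$

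We first dispose of dense regions. Since $|\nabla\nu|\le C\nu$, the density $\nu$ varies by a bounded factor on unit balls. Fix $\nu_0$ so that $\nu(x)>\nu_0$ implies $\nu\ge2p(0)$ on the unit ball around $x$. A unit ball around $z$ contains at most $Cn\nu(z)$ atoms. Hence, for large $n$,

$$\sum_{l:\,\nu(x_l)>\nu_0}\nu(x_l)\le Cn\int_{\nu\ge2p(0)}\nu^2\le C\|pX_2\|^2. \tag{18}$$

For the last inequality, note that on this set Eq. (11) gives $\sqrt n\,\nu\le2|pX|$ and $|pX|\ge\sqrt n\,p(0)$. Equation (13) then gives $|pX|\le2|pX_2|$.

Call a pair *dense* if $\nu(x_i)$ or $\nu(x_j)$ exceeds $\nu_0$. This property is invariant under $P_{ij}$. By Eq. (18), the quantity $(nV)^{-1}\langle\sum_{\rm dense}\check p(x_i-x_j)\rangle$ is negligible. So is the contribution of dense pairs to Eq. (17), because $\kappa\le C\check p$ and $|Z|\le C_R/\sqrt n$.

For the other pairs, let $0\le\zeta\le1$ be a smooth function equal to $1$ below $\nu_0$ and to $0$ above $2\nu_0$. Define

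$$G_{ij}=\zeta(\nu(x_i))\,\zeta(\nu(x_j))\,e^{\Phi_{ij}}\Psi,\qquad\Phi_{ij}=\frac{Y_e(x_i)}{\sqrt{n_e}}+\frac{Y_g(x_j)}{\sqrt{n_g}} .$$

By Eq. (13), $|\Phi_{ij}|\le C_R/\sqrt n$ and $\nabla_i\Phi_{ij}=A_i+O(C_R/n)$. The gradient of the cutoff factor is bounded by $C$ and vanishes unless the pair is dense. Thus, for large $n$,

$$|\nabla_iG_{ij}|^2\le C\zeta(\nu(x_i))^2|(\nabla_i+A_i)\Psi|^2+\big(C\,1_{\rm dense}+C_Rn^{-2}\big)\Psi^2, \tag{19}$$

and likewise for $j$.

Unfold the periodic weight by writing $x_{i,j}=z\pm y/2$, with $y\in\mathbb R^3$. The exchange is then $y\to-y$. An odd function on the unit sphere contains only angular momenta $\ell\ge1$. On each sphere $|y|={\rm const}$, this implies

$$\int(G-P_{ij}G)^2\le|y|^2\int\big(|\nabla_iG|^2+|\nabla_jG|^2\big).$$

The periodization of $|y|^2(1+|y|^2)^{-4}$ is at most $C\check p$. We insert Eq. (19) and use $\zeta(\nu(x_i))^2\sum_j\check p(x_i-x_j)\le2\nu_0n$, and the same with $i$ and $j$ interchanged. The three terms contribute to $|||G-P_{ij}G|||^2$ at most $CI/V$, $C\langle\|pX_2\|^2\rangle/V$ and $C_R/n$. For the last of these we used $\sum_l\nu(x_l)\le Cn\|\nu\|^2$. All three are negligible.

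For pairs that are not dense,

$$P_{ij}G-G=e^{P_{ij}\Phi}\big(P_{ij}\Psi-e^{\Phi-P_{ij}\Phi}\Psi\big).$$

By Eq. (13),

$$e^{\Phi-P_{ij}\Phi}=1+Z(x_i)-Z(x_j)+O\big(C_R(1+|x_i-x_j|)/n\big).$$

The error term contributes $O(C_R/n)$ to the squared norm, as before. This proves Eq. (17).

The fifth step evaluates Eq. (2). Since $F$ and $F_\infty$ are real and even, we may take $\varphi$ real and even. We take $\chi=1$ on its support. For $h=p$ or $h=\varphi$, the function $\check h(x-y)[Z(x)-Z(y)]^2$ contains only wavevectors below $3k_0$ in each variable. In its sum over pairs we may therefore replace $\rho_\sigma$ by $n_\sigma+\sqrt{n_\sigma}X_\sigma$. Using $|Z|\le C_R/\sqrt n$, we find

$$\frac1{nV}\Big\langle\sum_{ij}\check h(x_i-x_j)[Z(x_i)-Z(x_j)]^2\Big\rangle=\frac{2f}V\big\langle(\mathbf d\cdot Y,[h(0)-h]\,\mathbf d\cdot Y)\big\rangle+O\Big(\frac{C_R}{\sqrt n}\Big). \tag{20}$$

For $h=p$, the main term is at most

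$$\frac CV\langle\|\nabla Y\|^2\rangle\le\frac CV\langle(X_1,MX_1)\rangle\le\frac{C}V\langle(X,MX)+(X_2,MX_2)\rangle .$$

This stays bounded in all three limits, and hence so does $|||[Z(x_i)-Z(x_j)]\Psi|||$.

Since $|\check\varphi|\le C\kappa$, Eq. (17) and Cauchy-Schwarz allow us to replace $(P_{ij}\Psi-\Psi)^2$ by $[Z(x_i)-Z(x_j)]^2\Psi^2$ in the $\varphi$-average of Eq. (2). We apply Eq. (20) with $h=\varphi$ and $\varphi(0)=0$. On the support of $\varphi$ we have $Y=U_*(\xi-X_2)$, and the part $X_2$ is negligible. The $\Psi^2$ term of Eq. (2) equals $\sqrt{n_en_g}\,\langle(\xi_e,\varphi\xi_g)\rangle/N_e$. Both terms are now of the form (16), and we arrive at

$$\frac1V\sum_k\varphi F\to\int_k\varphi\,\big[1+r\,\mathsf S_{ge}+\mathbf d\cdot U_*\mathsf SU_*\mathbf d\big].$$

The left side does not depend on $R$ or $\chi$, so this is an ordinary limit in $n$ and $V$. Finally, $U_*\mathsf SU_*=\mathsf v^2$, $\mathsf u^2=1+\mathsf v^2$ and $\mathsf S=1+2\mathsf v^2-2\mathsf u\mathsf v$. The bracket is therefore

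$$(\mathsf u^2)_{gg}-2r(\mathsf u\mathsf v)_{ge}+r^2(\mathsf v^2)_{ee}=F_\infty ,$$

which completes the proof of Eq. (8).

How large is the effect in existing gases? For the 578 nm clock transition of $^{174}$Yb, the measured scattering lengths are $a=104.9\,a_0$ and $a_{eg}=94.7\,a_0$ [13], so $\lambda=0.90$. At $n=5\times10^{14}\,{\rm cm}^{-3}$ one has $k_s^2/k_L^2=0.30$, $u=1.019$ and $v=0.196$. Equation (5) gives $F=0.71$, a 29% suppression, where the uncorrelated formula gives a 4% enhancement. Here $\sqrt{na^3}\approx0.01$ and $1/\Omega_{k_L}\approx20\,\mu$s. The spontaneous decay of this state is too slow to be useful, but the same $F$ gives the integrated strength of the line for de-excitation by a weak probe beam. For the case $k_L\approx k_s$ considered in [4], Eq. (6) places the zero at $\lambda\approx2.6$.

Several limitations remain. The proof covers weak positive-definite potentials at zero temperature, and takes $f\to0$ after $n\to\infty$. For strictly one excited atom, for hard cores, and for the thermal and time-dependent formulas, we rely on Bogoliubov theory. At the zero (6), a residual rate of relative order $\sqrt{na^3}$ is expected, which we have not calculated. Like [4], we work to first order in $\Gamma$ and neglect reabsorption and resonant dipole forces. Their energy scale is $\Gamma n/k_L^3$, so the results are intended for narrow lines, for which this is small compared with $\mu$.

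In conclusion, we have shown that the decay of an excited atom in a condensate is governed by its exchange correlations with the gas as well as by the occupation of the final state. One parameter, $\lambda$, leads from bosonic enhancement through the suppression known from light scattering to a complete blocking at leading order. For a miscible gas with a finite excited fraction we have proved the corresponding formula from the many-body Hamiltonian and found its sharp lower bound.

The dressed state (4) is the standard weak-coupling Bose polaron [9], whose optical creation and motional damping were studied in [14]. Transition amplitudes of the form appearing in Eq. (8) occur in the Bogoliubov theory of spin-dependent Bragg scattering [15]. The role of pair correlations inherited by a virtually excited atom was pointed out in [4], and a different suppression mechanism, based on a polariton gap, was proposed in [16]. To our knowledge, the decay rate (5), its zero (6), the bound (9) and the proof of the exchange formula (8) have not been given before.

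---

[1] A. B. Deb and N. Kjærgaard, Science **374**, 972 (2021); Y. Margalit *et al.*, *ibid.* **374**, 976 (2021); C. Sanner *et al.*, *ibid.* **374**, 979 (2021).

[2] Y.-K. Lu, Y. Margalit, and W. Ketterle, Nat. Phys. **19**, 210 (2023).

[3] K. Konstantinou *et al.*, arXiv:2503.24386; Y. Wang, Y. Fan, and B. Song, arXiv:2611.37833.

[4] A. Görlitz, A. P. Chikkatur, and W. Ketterle, Phys. Rev. A **63**, 041601 (2001).

[5] I. E. Mazets, arXiv:quant-ph/0003126.

[6] D. M. Stamper-Kurn *et al.*, Phys. Rev. Lett. **83**, 2876 (1999).

[7] J. Schiefele and C. Henkel, arXiv:1011.4428.

[8] OpenAI, *Quantum Depletion and Momentum Distribution in the Dilute Hard-Sphere Bose Gas*, preprint, github.com/openai/math (2026).

[9] For a review see F. Grusdt, N. Mostaan, E. Demler, and L. A. Peña Ardila, arXiv:2410.09413.

[10] E. Eisenberg and E. H. Lieb, Phys. Rev. Lett. **89**, 220403 (2002).

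[11] A. Giuliani and R. Seiringer, J. Stat. Phys. **135**, 915 (2009); M. Olivieri, arXiv:2505.15976.

[12] N. N. Bogoliubov and D. N. Zubarev, Sov. Phys. JETP **1**, 83 (1955); L. Reatto and G. V. Chester, Phys. Rev. **155**, 88 (1967).

[13] L. Franchi *et al.*, New J. Phys. **19**, 103037 (2017).

[14] I. E. Mazets, G. Kurizki, N. Katz, and N. Davidson, Phys. Rev. Lett. **94**, 190403 (2005).

[15] D. Baillie and P. B. Blakie, arXiv:1601.02716.

[16] K.-P. Marzlin and W. Zhang, arXiv:cond-mat/9903127.
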